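\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{Lagrangianity of $p$-supports by a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich conjectured, and Bitoun proved, that the $p$-support of a general reduction modulo $p$ of a holonomic $\mathcal D$-module is Lagrangian. We give a short proof of this theorem. Like Etingof's proof, it starts from a normalization due to Bernstein, which produces a projective module of finite rank $r$ over a polynomial ring. The rest is linear algebra. If two central elements act nilpotently on the reduction, then their Poisson bracket has trace zero, and for $p>r$ Newton's identities show that the bracket acts nilpotently too.
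\end{abstract}

\maketitle

\section{Introduction}

On a smooth variety $X$ in characteristic $p,$ the central crystalline differential operators are the functions on the cotangent space $T^*_{X'}$ of the Frobenius twist \cite{BMR}. A coherent $D_X$-module therefore has a support in this symplectic variety, its $p$-support. Any closed subvariety can occur. Kontsevich conjectured that only Lagrangian ones occur when the module is a general reduction of a holonomic module in characteristic zero \cite[Conjecture 2]{Kontsevich}. This is the main theorem of Bitoun's paper \cite[Theorem 2.2.1]{Bitoun}. We restate it as Theorem \ref{thm:main} and give a simpler proof, in the same generality.

The question is local. So let $R$ be a finitely generated domain of characteristic zero, let $X$ be an affine $R$-scheme with \'etale coordinates $x_1,\dots,x_n,$ and let $M$ be a coherent $D_{X/R}$-module with holonomic generic fiber. We prove two statements.

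\begin{enumerate}[(a)]
\item (Proposition \ref{prop:normalization}) After inverting an element of $R,$ and for a suitable $c,$ the module $E=M[t_1,\dots,t_c]$ is projective of finite rank $r$ over a polynomial ring $P=R[y_1,\dots,y_{n+c}]$ acting by differential operators.
\item (Proposition \ref{prop:involutive}) At every closed point $u$ of $\Spec R$ of residue characteristic $p>r,$ the ideal of the $p$-support of $M_u$ is closed under the Poisson bracket.
\end{enumerate}

The $p$-support has dimension at most $n$ by (a) and is coisotropic by (b). Hence it is Lagrangian.

\subsection{Outline of the proof}

For $X=\mathbb A^n$ one takes $c=0,$ and (a) is Bernstein's analogue of Noether normalization. For example, the module on the line defined by $x\partial-\lambda$ is not finite over $R[x],$ but it is free of rank $2$ over $R[\partial+x].$ The variables $t_j$ serve to treat a general $X.$

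To prove (b), take central elements $a,b$ that act nilpotently on $E_u,$ and lift them to operators $\tilde a,\tilde b$ that are central modulo $p.$ The bracket $\{a,b\}$ is the reduction of $[\tilde a,\tilde b]/p.$ On $E$ we can write $\tilde a=L_a+p\alpha$ and $\tilde b=L_b+p\beta$ with $L_a,L_b$ linear over $P.$ Expanding the commutator gives, on $E_u,$
$$\{a,b\}=\tfrac1p[L_a,L_b]+[\alpha,b]-[\beta,a].$$
The first term has trace zero. So do the other two, although $\alpha$ and $\beta$ are not linear: one evaluates them on a Jordan basis for $b,$ respectively for $a.$ By the Leibniz rule all powers of $\{a,b\}$ then have trace zero, and (b) follows.

\subsection{Earlier work}

We know of three earlier proofs. Bitoun \cite{Bitoun} first establishes equidimensionality, bounds on degrees and ranks, and the splitting of an Azumaya algebra. He concludes with Hilbert schemes, resolution of singularities and Hodge theory. Van den Bergh \cite{vdB} keeps the equidimensionality and the rank bound, and reduces by Morita theory to an extension of Gabber's involutivity theorem \cite{Gabber}.

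The simplest of the three, and the closest to ours, is Etingof's \cite[\S2]{Etingof}. He reduces to a flat connection on affine space by Bernstein's normalization, and describes its $p$-support by the eigenvalue $1$-forms of the $p$-curvature, over a separable closure. To show that these forms are closed, he passes to the formal neighborhood of a general point, lifts the generalized eigenspace decomposition of the connection to an Artinian base, takes the determinant of each summand, and treats rank one by a power series computation.

We keep the normalization and replace this whole local analysis by the identity displayed above. No eigenvalues, completions or decompositions of connections appear, and rank one is not a separate case. Moreover the argument is applied to the ideal of the original $p$-support. So we do not need to know how $p$-supports behave under direct images or under the symplectic group.

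Several ingredients are borrowed. The normalization for the Weyl algebra is Bernstein's, see \cite[Lemma 3.15 and Corollary 3.16]{AGM}, and the idea of using it for this theorem is Etingof's. Our passage to the Weyl algebra is a variant of the reductions by closed embeddings and by \'etale maps in \cite{Bitoun,vdB}. The description of the Poisson bracket by commutators modulo $p^2$ is that of Belov-Kanel and Kontsevich \cite{BKK}, and it was applied to $p$-supports in \cite{vdB}. The principle of deducing involutivity from the vanishing of a trace goes back to \cite{Gabber}. Our contribution is the direct computation of that trace in Section \ref{sec:lagrangian}, which needs neither Gabber's theorem nor the Azumaya property. We include proofs of the normalization and of the formula for the bracket.

\subsection{Conventions}\label{subsec:conventions}

As in \cite{Bitoun}, schemes are Noetherian. Modules are left modules, and a point or a field written as a subscript denotes base change. The $m$-th Weyl algebra over $R$ is $A_m(R).$ Traces are taken on finitely generated projective modules; they commute with base change and vanish on commutators of linear maps.

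We use three textbook facts over a finitely generated field $K$ of characteristic zero. Each can be checked after embedding $K$ in $\mathbb C.$

\begin{enumerate}[(F1)]
\item Direct images preserve holonomicity \cite[Theorem 3.2.3]{HTT}. In particular, if $Y$ is affine and \'etale over $\mathbb A^m_K,$ then a holonomic $D_Y$-module is holonomic over $A_m(K)$ by restriction of scalars.
\item Filter $A_m(K)$ by total degree in its $2m$ generators (the Bernstein filtration). If $N$ is a holonomic $A_m(K)$-module with a good filtration, then the support of $\gr N$ has dimension at most $m$ \cite[\S3.2]{HTT}.
\item A finitely generated $K[y_1,\dots,y_m]$-module with an integrable connection is projective \cite[Theorem 1.4.10]{HTT}.
\end{enumerate}

\section{The theorem and its local form}

\subsection{Definitions}\label{subsec:definitions}

For a smooth scheme $X/S$ of relative dimension $n,$ the sheaf $D_{X/S}$ of crystalline differential operators is the enveloping algebra of the Lie algebroid of relative vector fields. Suppose that $S=\Spec R$ and that $X$ is affine, with \'etale coordinates $x_1,\dots,x_n$ and dual derivations $\partial_1,\dots,\partial_n.$ Then the global sections of $D_{X/S}$ form the ring $D=\bigoplus_{\gamma\in\mathbb N^n}\mathcal O(X)\partial^\gamma,$ and coherent $D_{X/S}$-modules are the same as finitely generated $D$-modules.

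Suppose further that $R$ has characteristic $p,$ and let $X'$ be the base change of $X$ by the Frobenius of $R.$ Then $D$ is finite over its center. The center is identified, compatibly with base change, with the $R$-algebra
$$\mathcal O(T^*_{X'/S})=\mathcal O(X')[\xi_1,\dots,\xi_n],\qquad f\otimes1\mapsto f^p,\quad \xi_i\mapsto\partial_i^p,$$
see \cite[Lemma 1.3.2]{BMR} and, for a general base, \cite[\S2.1]{OV}. Put $x_i'=x_i\otimes1.$ The symplectic form is $\omega=\sum d\xi_i\wedge dx_i',$ and we fix the sign of its Poisson bracket by $\{x_i',\xi_j\}=\delta_{ij}.$

\begin{defi}
Let $X$ be smooth of dimension $n$ over a perfect field of characteristic $p.$ The \emph{$p$-support} of a coherent $D_X$-module is its support in $T^*_{X'}$ as a module over the center, with the reduced structure. A subvariety of $T^*_{X'}$ is \emph{Lagrangian} if all its components have dimension $n$ and $\omega$ vanishes on a dense open subset of it.
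\end{defi}

For affine $X,$ the ideal of the $p$-support thus consists of the central elements that act nilpotently on the module.

\subsection{Statement}

\begin{thm}[Bitoun]\label{thm:main}
Let $S$ be an integral scheme of finite type over $\mathbb Z$ whose generic point $\mu$ has characteristic zero, and let $X/S$ be smooth of relative dimension $n.$ Let $M$ be a coherent $D_{X/S}$-module such that $M_\mu$ is holonomic and nonzero. Then for all closed points $u$ of some dense open subset of $S,$ the $p$-support of $M_u$ is a nonempty Lagrangian subvariety of $T^*_{X'_u}.$
\end{thm}

The proof ends in Subsection \ref{subsec:conclusion}.

\subsection{Reduction to a chart}

We may shrink $S,$ and $p$-supports commute with restriction to open subsets of $X.$ So we may take $S$ affine and treat separately the members of a finite cover of $X$ by affine coordinate charts. From now on $S=\Spec R,$ the fraction field of $R$ is $K,$ and $X,$ $x_i,$ $\partial_i,$ $D$ are as in the first paragraph of Subsection \ref{subsec:definitions}. We view $M$ as a finitely generated $D$-module. Since $M_K$ may vanish on some charts, we allow $M_K=0,$ and claim nonemptiness only when $M_K\neq0.$

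\section{Normalization}

\subsection{Statement}

Choose generators $f_1,\dots,f_c$ of the $R[x_1,\dots,x_n]$-algebra $\mathcal O(X),$ and put $m=n+c.$ The scheme $Y=X\times\mathbb A^c$ has \'etale coordinates
$$(z_1,\dots,z_m)=(x_1,\dots,x_n,t_1,\dots,t_c),$$
with dual derivations $\partial_1,\dots,\partial_m.$ Its ring of differential operators is $D^+=D\otimes_RA_c(R),$ which acts on
$$E=M\otimes_RR[t_1,\dots,t_c]=M[t].$$

\begin{prop}\label{prop:normalization}
After inverting a nonzero element of $R,$ there is a morphism of $R$-algebras from the polynomial ring $P=R[y_1,\dots,y_m]$ to $D^+$ for which $E$ is a finitely generated projective $P$-module.
\end{prop}

\subsection{An action of the Weyl algebra}

Put $g=\sum_jt_jf_j$ and $\nabla_l=\partial_l+\partial_l(g)\in D^+.$ The elements $z_l,\nabla_l$ satisfy the Weyl relations, and we let $A_m(R)$ act on $E$ through them. If $X=\mathbb A^n,$ one can take $c=0$ and skip the next lemma.

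\begin{lmm}\label{lmm:Weyl}
The $A_m(R)$-module $E$ is finitely generated, and the $A_m(K)$-module $E_K$ is holonomic.
\end{lmm}

\begin{proof}
Let $N\subset E$ be the $A_m(R)$-submodule generated by a finite set of $D$-generators of $M.$ Since $\nabla_{n+j}$ acts on $M$ as $f_j,$ the intersection $N\cap M$ is stable under $\mathcal O(X).$ It is then stable under $\partial_i=\nabla_i-\sum_jt_j\partial_i(f_j)$ for $i\leq n.$ So $N$ contains $M,$ and hence $N=M[t].$

The $D^+_K$-module $E_K=M_K\boxtimes\mathcal O_{\mathbb A^c}$ is holonomic. So is its twist by the automorphism $\partial_l\mapsto\nabla_l$ of $D_K^+,$ which fixes functions and principal symbols. Now apply (F1) to $z:Y_K\to\mathbb A^m_K.$
\end{proof}

\subsection{Bernstein's argument}

\begin{proof}[Proof of Proposition \ref{prop:normalization}]
Choose a good filtration of $E_K$ for the Bernstein filtration, and let $\eta_l$ be the symbol of $\nabla_l.$ By (F2), the support of $\gr E_K$ defines a projective variety $\Gamma$ of dimension at most $m-1,$ in the homogeneous coordinates $(z:\eta).$ Let $\Sigma$ be the affine space of symmetric $m\times m$ matrices over $K.$ For a given point $(z:\eta),$ the equation $\eta+sz=0$ has no solution $s\in\Sigma$ if $z=0,$ and defines an affine subspace of codimension $m$ otherwise. So the matrices $s$ for which this equation holds at some point of $\Gamma$ lie in a proper closed subset of $\Sigma.$ Choose $s$ outside this subset, with integer entries, and set
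$$y_l=\nabla_l+\sum_js_{lj}z_j.$$
These elements commute because $s$ is symmetric. By the choice of $s,$ the quotient of $\gr E_K$ by their symbols is supported at the origin, hence finite dimensional. Lift a homogeneous basis of this quotient to $E_K.$ By induction on the filtration degree, the lifts generate $E_K$ over $P_K.$ Since $[-z_l,y_j]=\delta_{lj},$ the operators $-z_l$ define an integrable connection on the $P_K$-module $E_K.$ It is therefore projective, by (F3).

It remains to spread out. By Lemma \ref{lmm:Weyl} there are finitely many $e_i\in E$ that generate $E$ over $A_m(R)$ and $E_K$ over $P_K.$ After inverting an element of $R,$ every $z_le_j$ lies in $\sum_iPe_i.$ As $[z_l,P]\subset P,$ this sum is stable under the $z_l$ and the $y_l,$ which generate $A_m(R).$ So it equals $E.$ The resulting surjection $\bigoplus_iP\to E$ splits over $K.$ Since $E$ is finitely presented over $P,$ it splits after inverting one more element of $R.$
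\end{proof}

\section{Involutivity and Lagrangianity}\label{sec:lagrangian}

Localize $R$ as in Proposition \ref{prop:normalization}, and let $r$ be the rank of $E$ over $P.$ We prove the theorem for the dense open subset $\Spec R[1/r!].$ Fix a closed point $u$ of it. Its residue field $k$ is finite, of characteristic $p>r.$ Note that $D,$ $P$ and $E$ are flat over $R,$ so they have no $p$-torsion.

Let $Z$ be the center of $D_u$ and let $I\subset Z$ be the ideal of the $p$-support of $M_u.$ The ring $Z$ is central in $D_u^+,$ so it acts $P_u$-linearly on $E_u=M_u[t].$ An element of $Z$ lies in $I$ if and only if it acts nilpotently on $E_u.$

\subsection{Two lemmas on commutators}

By a \emph{lift} of $a\in Z$ we mean a preimage $\tilde a\in D$ that is central modulo $p.$ Lifts exist by the description of the center in Subsection \ref{subsec:definitions}.

\begin{lmm}[cf.\ \cite{BKK}]\label{lmm:bracket}
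If $\tilde a,\tilde b$ are lifts of $a,b\in Z,$ then the image of $[\tilde a,\tilde b]/p$ in $D_u$ is $\{a,b\}.$
\end{lmm}

\begin{proof}
The class of $[\tilde a,\tilde b]/p$ in $D/pD$ depends only on the classes of $\tilde a$ and $\tilde b$ in the center of $D/pD,$ and is an $R$-linear derivation in each of them. The Poisson bracket is also a derivation in each variable. The center is \'etale over $(R/pR)[x',\xi],$ so it suffices to compare the two operations on the elements $x_i^p$ and $\partial_j^p.$ The only nonzero commutators among these are, up to sign,
$$[x_i^p,\partial_i^p]=-\sum_{l=1}^p\binom pl^2\,l!\;x_i^{p-l}\partial_i^{p-l}\equiv-p!\equiv p\pmod{p^2}.$$
This agrees with $\{x_i',\xi_j\}=\delta_{ij}.$
\end{proof}

\begin{lmm}\label{lmm:Jordan}
Let $V$ be a finitely generated projective module over a commutative domain, and let $b$ be a nilpotent linear endomorphism of $V.$ If $\alpha:V\to V$ is an additive map such that $[\alpha,b]$ is linear, then $\tr[\alpha,b]=0.$
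\end{lmm}

\begin{proof}
Let $F$ be the fraction field. Choose a Jordan basis for $b$ in $V\otimes F,$ so that $b$ sends each basis vector to a basis vector or to zero. After rescaling each Jordan chain, the basis lies in $V.$ Let $\alpha_0$ be the $F$-linear map that agrees with $\alpha$ on this basis. The linear maps $[\alpha,b]$ and $[\alpha_0,b]$ then agree on the basis. So they are equal, and the second has trace zero.
\end{proof}

\subsection{The trace identity}

\begin{prop}\label{prop:involutive}
We have $\{I,I\}\subset I.$
\end{prop}

\begin{proof}
We first show that, on the $P_u$-module $E_u,$
\begin{equation}\label{eq:trace}
\tr\{a,b\}=0\qquad\text{for all }a,b\in I.
\end{equation}
Choose lifts $\tilde a,\tilde b.$ They are central in $D^+/pD^+,$ so they act $P$-linearly on $E/pE.$ Since $E$ is projective, these actions lift to $P$-linear endomorphisms $L_a,L_b$ of $E.$ Thus
$$\tilde a=L_a+p\alpha,\qquad\tilde b=L_b+p\beta$$
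on $E,$ for some $R$-linear maps $\alpha,\beta.$ Expanding, we find $[L_a,L_b]=pC$ with
$$C=\tfrac1p[\tilde a,\tilde b]-[\alpha,\tilde b]+[\beta,\tilde a]+p[\alpha,\beta].$$
As $pC$ is $P$-linear of trace zero, so is $C.$ All these maps are $R$-linear, so they act on $E_u,$ where Lemma \ref{lmm:bracket} gives
\begin{equation}\label{eq:identity}
\{a,b\}=C+[\alpha,b]-[\beta,a].
\end{equation}
For $y\in P,$ the operator $[\alpha,y]=[\tilde a,y]/p$ is the action of an element of $D^+.$ Hence on $E_u$ the central element $b$ commutes with both $y$ and $[\alpha,y].$ By the Jacobi identity, $[\alpha,b]$ commutes with $y.$ So $[\alpha,b]$ is $P_u$-linear, and it has trace zero by Lemma \ref{lmm:Jordan}. The same holds for $[\beta,a].$ Taking traces in \eqref{eq:identity} proves \eqref{eq:trace}.

Now let $a,b\in I$ and put $w=\{a,b\}.$ For $j\geq0$ the Leibniz rule gives
$$w^{j+1}=\{w^ja,b\}-a\{w^j,b\}.$$
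The first term on the right has trace zero by \eqref{eq:trace}. The second is nilpotent, so it has trace zero in the domain $P_u.$ Thus all positive powers of $w$ have trace zero. Since $r<p,$ Newton's identities show that the characteristic polynomial of $w$ on $E_u$ is $T^r.$ So $w^rE_u=0$ and $w\in I.$
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda=\Spec Z/I$ be the $p$-support of $M_u.$ It is empty exactly when $r=0,$ that is, when $M_K=0.$ Assume that $r>0.$

Let $d=\dim\Lambda,$ and choose $a_1,\dots,a_d\in Z$ algebraically independent over $k$ modulo $I.$ Then $a_1,\dots,a_d,t_1^p,\dots,t_c^p$ are algebraically independent as operators on $E_u=M_u[t].$ Indeed, if a polynomial $\sum_\gamma Q_\gamma(a)t^{p\gamma}$ kills $M_u,$ then each $Q_\gamma(a)$ lies in $I.$ These $d+c$ elements are central in $D_u^+,$ so they generate a commutative $P_u$-subalgebra of $\End_{P_u}(E_u).$ This subalgebra is finite over $P_u,$ so it contains at most $m=n+c$ algebraically independent elements. Hence $d\leq n.$

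The smooth locus of $\Lambda$ is dense, because $\Lambda$ is reduced and $k$ is perfect. Let $V$ be the tangent space to $\Lambda$ at a point of this locus. Its symplectic orthogonal $V^\perp$ is spanned by the Hamiltonian vectors of the elements of $I,$ so $V^\perp\subset V$ by Proposition \ref{prop:involutive}. Since $\dim V\leq n$ and $\dim V+\dim V^\perp=2n,$ we get $V=V^\perp.$ Therefore every component of $\Lambda$ has dimension $n,$ and $\omega$ vanishes on the smooth locus of $\Lambda.$
\end{proof}

\end{document}
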